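# Conjugate spectral and Lifshitz dimensions in hierarchical networks of brain connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hierarchical-modular network models of the brain have been reported to have a Lifshitz tail in place of a spectral dimension. We prove that they have both, on opposite sides of a size-dependent crossover, and that the two dimensions obey $1/d_{\rm s}+1/d_{\rm L}=1$. We obtain matching upper and lower bounds on the density of states and on the return probability across both regimes. The spectral dimension is $\ln4/\ln3$ when one link joins each pair of modules, and it approaches $2$ as $2-2/(3\kappa\ln2)$ when the mean number $\kappa$ of such links is large. The Lifshitz tail comes from rare samples and disappears in the thermodynamic limit.

---

How quickly a perturbation spreads and fades in a network is decided by the bottom of its Laplacian spectrum. Two forms of this spectral edge are familiar. On lattices and fractals the integrated density of states vanishes as a power, $\lambda^{d_{\rm s}/2}$, which defines the spectral dimension $d_{\rm s}$ [1]. In subcritical random graphs, rare chain-like clusters produce an essential singularity instead, known as a Lifshitz tail, and relaxation follows a stretched exponential [2,3].

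The hierarchical-modular networks (HMNs) used to model brain connectivity [4,5] have been assigned to both classes. Esfandiary *et al.* [6] concluded from simulations that $d_{\rm s}$ is undefined. They assumed a tail $\exp(-c\lambda^{-d_{\rm L}/2})$ and deduced a return probability $\exp(-t^\beta)$ with $\beta=d_{\rm L}/(2+d_{\rm L})$. They fitted the "Lifshitz dimension" $d_{\rm L}$ and left its derivation open. Later, Poggialini *et al.* [7] found numerically that HMNs do have a spectral dimension, between $1.25$ and $2$. To our knowledge, neither behavior has been derived from the model.

The closest rigorous results concern long-range percolation on a line with $1/r^2$ links. Following work on graph distances [8,9], Ding, Fan and Huang [10] proved that resistances in that model grow with an exponent $\delta$, and Fan and Huang [11] deduced $d_{\rm s}=2/(1+\delta)$. Fan, Huang and Kumagai [12] recently bounded the probability of large resistances by stretched exponentials. Their lower bound, obtained by forcing the current through successive blocks, has exponent $1/(1-\delta)$. Their upper bound holds for every smaller exponent. These theorems do not cover HMNs, and they leave $\delta$ undetermined.

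Here we determine the lower spectral edge of finite HMNs. From Refs. [8–12] we borrow the strategy of sub- and supermultiplicativity, moment recursions, chaining and blocks in series. Our main new tool is a bound on the node degree as seen by the electrical current, valid at all scales. It leads to a short proof that $d_{\rm s}$ exists, and it lets us compute how $d_{\rm s}$ approaches $2$. We also reach the tail exponent $1/(1-\delta)$ from both sides, and do so for the spectrum itself.

Consider a connected network of $N$ nodes with degrees $k_i$, and let $0=\lambda_1<\lambda_2\le\dots\le\lambda_N\le2$ be the eigenvalues of its normalized Laplacian. The average return probability of the continuous-time random walk and the integrated density of nonzero eigenvalues are

$$R(t)=\frac1N\sum_{m\ge1}e^{-\lambda_mt},\qquad \mathcal N(\lambda)=\frac1N\,\mathbb E\,\#\{m\ge2:\lambda_m\le\lambda\},\tag{1}$$

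where $\mathbb E$ is the ensemble average.

We use both models of Ref. [4]. A block of level $0$ is a complete graph on $M_0\ge2$ nodes. A block of level $l$ consists of two independent blocks of level $l-1$, its halves, joined by links of level $l$. In HMN-1, each pair of nodes in opposite halves is linked with probability $\alpha4^{-l}$, conditioned on at least one link being present. In HMN-2, exactly $\alpha$ distinct pairs are chosen uniformly. If $\alpha$ is too large for the lowest levels, these are taken complete.

The network is a block of level $s$, so that $N=M_02^s$. As $l$ grows, the number of links joining two halves converges in law to a variable $K\ge1$. In HMN-2, $K=\alpha$. In HMN-1, $K$ is Poisson with parameter $a=\alpha M_0^2/4$, conditioned to be positive. We set $\kappa=\mathbb EK$. The positive constants $c$ and $C$ depend only on $\alpha$ and $M_0$, and may change from line to line.

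Our result is the following. There is an exponent $0<\delta\le\log_2(3/2)$, depending only on the law of $K$, such that with

$$d_{\rm s}=\frac2{1+\delta},\quad d_{\rm L}=\frac2{1-\delta},\quad \beta=\frac{d_{\rm L}}{2+d_{\rm L}}=\frac1{2-\delta},\quad T=N^{1+\delta},\tag{2}$$

one has, for every $s$ and for $CN^{-2}\le\lambda\le1$,

$$c\,\lambda^{d_{\rm s}/2}e^{-C(\lambda T)^{-d_{\rm L}/2}}\le\mathcal N(\lambda)\le C\,\lambda^{d_{\rm s}/2}e^{-c(\lambda T)^{-d_{\rm L}/2}},\tag{3}$$

and, for $1\le t\le N^3$,

$$c\,t^{-d_{\rm s}/2}e^{-C(t/T)^\beta}\le\mathbb ER(t)-\frac1N\le C\,t^{-d_{\rm s}/2}e^{-c(t/T)^\beta}.\tag{4}$$

In particular, the two dimensions are conjugate:

$$\frac1{d_{\rm s}}+\frac1{d_{\rm L}}=1.\tag{5}$$

Moreover, $d_{\rm s}$ is nondecreasing in $\alpha$, and

$$d_{\rm s}=\frac{\ln4}{\ln3}\ \text{ if }K\equiv1,\qquad d_{\rm s}=2-\frac{2}{3\kappa\ln2}+O(\kappa^{-3/2})\ \text{ as }\kappa\to\infty.\tag{6}$$

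To prove these statements, we first establish the scaling of resistances in an exactly self-similar network and carry it over to HMNs. We then turn resistance bounds into spectral ones, and finally evaluate $\delta$.

Let us regard each link as a unit resistor, cut at its midpoint into two *legs* of resistance $1/2$. The end of a leg away from its node is its *tip*. If extra legs are attached at nodes $x$ and $y$, the resistance between their tips is $Z(x,y)=1+\Omega(x,y)$, where $\Omega$ is the effective resistance. Note that $Z$ never exceeds the number of nodes. We use freely the Thomson and Dirichlet principles, Rayleigh monotonicity and the triangle inequality for $\Omega$ [13].

We also need the fact that the conductance between two groups of tips, attached at nodes $x_i$ and $y_j$, obeys

$$\mathcal C\le\sum_{i,j}\frac1{Z(x_i,y_j)}.\tag{7}$$

Indeed, let $u_{ij}$ be the harmonic potential equal to $1$ at tip $i$ and $0$ at tip $j$. Then $\max_i\min_ju_{ij}$ is an admissible trial potential, and its squared drop across any resistor is at most the sum of those of the $u_{ij}$.

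The self-similar network $H_n$ has $2^n$ nodes. $H_0$ is a single node. $H_{n+1}$ consists of two independent copies of $H_n$, joined by $K$ links with independent uniform ends, repetitions being allowed. Contracting the level-$n$ blocks of $H_{n+m}$ gives exactly $H_m$. Given this contracted network, the blocks are independent copies of $H_n$ with legs attached at independent uniform nodes. For independent uniform nodes $X,Y$ of $H_n$, we define

$$Z_n=Z(X,Y),\qquad r_n=\mathbb EZ_n,\qquad h_n=\mathbb E[1/Z_n].$$

Send a unit current through $H_m$ between extra legs at $X$ and $Y$. Let node $v$ have $D_v$ legs, extra ones included, carrying currents $\theta_i$ with $\sum_i\theta_i=0$. These legs dissipate the power $P_v=\frac12\sum_i\theta_i^2$, and $\sum_vP_v=Z_m$.

Now expand $v$ into a copy of $H_n$, keeping the leg currents fixed. If the legs land at nodes $x_i$, the interior dissipates $-\frac12\sum_{i\ne j}\theta_i\theta_j\Omega(x_i,x_j)$, whose mean is $(r_n-1)P_v$. Thomson's principle gives

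$$r_{n+m}\le r_nr_m,\qquad r_1=1+\tfrac12\mathbb E[1/K]\le\tfrac32.\tag{8}$$

For a bound in the opposite direction we keep the tip potentials fixed instead. By exchangeability, a copy of $H_n$ with $D\ge2$ random legs, whose tips are held at potentials $u_i$ with average $\bar u$, dissipates on average $2g_n(D)\sum_i(u_i-\bar u)^2$ for some number $g_n(D)$. We set $g_n(1)=0$. Shorting the interior shows that $g_n\le1$. Also $g_1(D)<1$, because the legs can land on different nodes. Holding one tip at $1$ and the others at $0$, Eq. (7) gives $g_n(D)\le Dh_n/2$.

At node $v$ of $H_m$ we have $|u_i-\bar u|=|\theta_i|/2$, so the expanded node dissipates $g_n(D_v)P_v$ on average. A resistance is the maximum, over all potentials, of twice the potential drop minus the power. Multiplying our trial potential by a constant $x$ therefore gives $r_{n+m}\ge2xr_m-x^2\,\mathbb E\sum_vg_n(D_v)P_v$. The best $x$ yields

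$$r_{n+m}\ge\frac{r_m}{\langle g_n(D)\rangle_m},\qquad \langle F(D)\rangle_m:=\frac1{r_m}\,\mathbb E\sum_vF(D_v)P_v.\tag{9}$$

This bound is useful only if the power does not concentrate on nodes of high degree. Our key estimate is that it never does:

$$\langle D\rangle_m\le40\kappa\quad\text{for all }m.\tag{10}$$

To prove it, write $\sum_vD_vP_v=\sum_fP_{v(f)}$, where $f$ runs over legs and $v(f)$ is the node of $f$. For a block $B$ of level $l$, let $K_B$ be the number of links joining its halves, $J_B$ the power in these links, and $P_B=\sum_{v\in B}P_v$.

Condition on $K_B$, and move one leg $f$ of these links from its node $v$ to a fresh uniform node of the same half. The new network, marked by primes, has the same law as the old one. Away from the moved link, $\theta-\theta'$ is an ohmic current whose sources have total strength at most $b=|\theta_f|+|\theta'_f|$. An ohmic current has no cycles, so at most $b$ enters $v$ and at most $b$ leaves it. Summing squared currents over the legs at $v$,

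$$2P_v\le\theta_f^2+4P'_v+4b^2.$$

Given the new network, the old node $v$ is uniform among the $2^{l-1}$ nodes of its half. Averaging, and summing over the $2K_B$ legs, we obtain

$$\mathbb E\sum_fP_{v(f)}\le2^{2-l}\,\mathbb E[K_BP_B]+17\,\mathbb EJ_B.\tag{11}$$

For constant $K$ we have $\mathbb E[K_BP_B]=\kappa\,\mathbb EP_B$. In the Poisson case we use the identity $j\,\mathbb P(K=j)=a\,\mathbb P(K=j-1)$ for $j\ge2$. It gives

$$\mathbb E[K_BP_B]\le\mathbb EP_B+a\,\mathbb EP_B^+,\qquad a\,\mathbb E(\theta_e^+)^2\le\mathbb EJ_B,$$

where $+$ refers to the network with one more random link $e$ between the halves of $B$. Adding $e$ changes the current by $\theta_e^+$ times a unit circulation. The power of this circulation equals $Z$ between the ends of $e$, which is at most $2^l$. Hence $P_B^+\le2P_B+2^{l+1}(\theta^+_e)^2$. In both cases, therefore,

$$\mathbb E[K_BP_B]\le3\kappa\,\mathbb EP_B+2^{l+1}\,\mathbb EJ_B.$$

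We insert this in Eq. (11) and sum over blocks. The $P_B$ of each level add up to $Z_m$, and all the $J_B$ together add up to at most $Z_m$. The two extra legs contribute at most $2Z_m$. Thus $\langle D\rangle_m\le12\kappa+27$, which proves Eq. (10).

A first consequence is that resistances grow at every step. At least half of the weight in $\langle\cdot\rangle_m$ lies on $D\le80\kappa$, where $g_1$ is bounded away from $1$. By Eq. (9), there is $\gamma_0>1$ such that $r_{m+1}\ge\gamma_0r_m$ for all $m$.

This growth controls the upper tail of $Z_n$. If $X$ and $Y$ lie in different halves, we may route the current through a single link. It follows that $Z_{n+1}$ is stochastically smaller than the sum of two independent copies of $Z_n$. The moments $z_p(n)=\mathbb E(Z_n/r_n)^p$ thus satisfy

$$z_p(n+1)\le\gamma_0^{-p}\sum_{i=0}^p\binom pi z_i(n)\,z_{p-i}(n).\tag{12}$$

By log-convexity of moments, the right side is at most $\gamma_0^{-p}(2z_p+2^pz_1z_p^{1-1/p})$. So $z_p$ is bounded in $n$ whenever $\gamma_0^p>2$, and hence for every $p$.

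Choose $p_0$ with $\gamma_0^p\ge p+1$ for all $p\ge p_0$. Choose $A\ge2$ with $z_p(n)\le p!A^p$ for $p<p_0$ and all $n$. Induction on $n$ in Eq. (12) extends this bound to every $p$, and therefore

$$\mathbb E\,e^{cZ_n/r_n}\le2.\tag{13}$$

We next show that $Z_n$ is rarely much smaller than its mean:

$$\lim_{\epsilon\to0}\ \sup_n\ \mathbb P(Z_n<\epsilon r_n)=0.\tag{14}$$

By Eq. (13) and the Paley–Zygmund inequality, $\mathbb P(Z_n\ge r_n/2)\ge q$ for some $q>0$. Given two groups of $m_1$ and $m_2$ independent uniform nodes, all pairs across the groups then have $Z\ge r_n/2$ with probability at least $q^{m_1m_2}$. This follows by applying Jensen's inequality to each group in turn.

Let $B_j$ be the level-$j$ block of $H_n$ containing $X$. Let $U_j$ count its legs that belong to $Y$ or to links of level above $j$. Since $U_n=1$ and $\mathbb EU_{j-1}=\frac12\mathbb EU_j+\kappa$, we have $\mathbb EU_j\le2\kappa$. Fix an integer $d\ge2\kappa$, and call level $j$ a *barrier* if three conditions hold:

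- $U_j\le d$ and $K_{B_j}\le d$.
- All $U_j$ legs lie in the half $B_j\setminus B_{j-1}$.
- Within that half, each of them has $Z\ge r_{j-1}/2$ to each leg of level $j$.

A barrier separates $X$ from the tip at $Y$, so it forces $Z_n\ge r_{j-1}/(2d^2)$ by Eq. (7).

Reveal the levels from the top down, leaving the interior of $B_{j-1}$ and the positions of its legs hidden at step $j$. Whenever $U_j\le d$, level $j$ is a barrier with conditional probability at least $q'=2^{-d-1}q^{d^2}$. By Markov's inequality, at least half of the top $\ell$ levels have $U_j\le d$, except with probability $4\kappa/d$. Using Eq. (8),

$$\mathbb P\Big(Z_n<\frac{(2/3)^\ell\, r_n}{2d^2}\Big)\le\frac{4\kappa}d+(1-q')^{\ell/2}.$$

For $n<\ell$ the event is empty. Taking first $d$ and then $\ell$ large proves Eq. (14).

This can be strengthened to a bound on the mean conductance $h_n$. In each half of $H_{n+1}$, take the ends of the $K$ top-level links and two further uniform nodes, which serve as $X$ and $Y$ when these fall in that half. Let $W$ and $W'$ be the sums of $1/Z$ over all pairs of these $K+2$ nodes, computed within the first and second half. Given $K$, they are independent. We claim that

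$$\frac1{Z_{n+1}}\le\frac{\mathbf 1\{X,Y\text{ in the same half}\}}{Z_n}+\min(W,W'),\tag{15}$$

where $Z_n$ is computed within the common half.

If $X$ and $Y$ lie in different halves, short either half together with its legs and apply Eq. (7) to the other. If both lie in the first half, say, shorting the second half to the tip at $Y$ gives the bound $W$. Alternatively, keep the harmonic potential of the isolated first half, which takes values in $[0,1]$ and costs $1/Z_n$. Copy it to the midpoints of the $K$ links and extend it harmonically. Seen from these midpoints, the second half is equivalent to a network of direct conductances, each at most the corresponding $1/Z$. The extension thus costs at most $W'$, and Eq. (15) follows.

For any $w>0$, conditional independence gives

$$\mathbb E\min(W,W')\le\frac w{r_n}+h_n\,\mathbb E\big[(K+2)^2\,\mathbf 1\{W'>w/r_n\}\big].$$

By Eq. (14) and dominated convergence, the last expectation is below $1/10$ for all $n$ once $w$ is large. Eqs. (15) and (8) then give $r_{n+1}h_{n+1}\le\frac9{10}r_nh_n+\frac32w$, so $r_nh_n$ is bounded.

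Now Eqs. (9) and (10) yield $r_{n+m}\ge r_m/(20\kappa h_n)\ge c\,r_nr_m$. Together with Eq. (8) and Fekete's lemma, this provides a number $\gamma=2^\delta\in[\gamma_0,3/2]$ such that

$$\gamma^n\le r_n\le C\gamma^n,\qquad h_n\le C\gamma^{-n}.\tag{16}$$

This defines $\delta$. Since $K$ increases stochastically with $\alpha$, Rayleigh monotonicity shows that $\delta$ is nonincreasing in $\alpha$.

Let us now pass to the actual HMNs, which have basal modules and no repeated links. Expand each node of $H_n$ into a complete graph on $M_0$ nodes. This can only increase $Z$, and by the argument for Eq. (8) it multiplies $\mathbb EZ$ by at most $2$.

It remains to change the law of the links $S$ joining the halves of each level-$l$ block, from its present form $\mu_l$ to the HMN law $\nu_l$. The two are close:

$$\sum_S|S|\,\big|\mu_l(S)-\nu_l(S)\big|\le C4^{-l}.\tag{17}$$

In HMN-2, $\nu_l$ is $\mu_l$ conditioned on having no repetition, and a repetition has probability $O(4^{-l})$. In HMN-1, before conditioning, the laws are products over $O(4^l)$ pairs of Poisson and Bernoulli variables with the same mean $\alpha4^{-l}$. Corresponding factors differ by $O(16^{-l})$ in total variation, also when weighted by the multiplicity. The two probabilities of the conditioning event $S\neq\emptyset$ are bounded below and differ by $O(4^{-l})$.

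Suppose that $S$ is replaced by $S'$ in one block $B$. Since $B$ is connected, the squared potential difference between any two of its nodes is at most $|B|$ times the power dissipated inside $B$. The replacement therefore multiplies that power, at any fixed potential, by a factor between $(1+|B||S|)^{-1}$ and $1+|B||S'|$. The Thomson and Dirichlet principles then give, for both $F=Z$ and $F=1/Z$,

$$|F(S')-F(S)|\le|B|\,(|S|+|S'|)\,F(S)\,\frac{P_B(S)}{Z(S)}.\tag{18}$$

We interpolate by using the laws $(1-\tau)\mu_l+\tau\nu_l$ in all blocks. The derivative of $\mathbb E_\tau F$ is a sum over blocks of $\mathbb E_\tau\sum_{S'}(\nu_l-\mu_l)(S')[F(S')-F(S)]$, where $S$ is arbitrary. We average $S$ over the interpolated law restricted to $|S|\le C$, an event of probability at least $1/2$. Eqs. (17) and (18) give

$$\Big|\frac{d}{d\tau}\mathbb E_\tau F\Big|\le C\sum_l2^{-l}\,\mathbb E_\tau\Big[F\sum_{B\text{ of level }l}\frac{P_B}Z\Big]\le C\,\mathbb E_\tau F.$$

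So $\mathbb EZ$ and $\mathbb E[1/Z]$ change by bounded factors, and Eq. (16) holds up to constants in HMNs. So does Eq. (13), because a link picked at random from $S$ still has independent uniform ends. In deriving the spectral bounds we work with HMNs only.

We turn to the upper bound in Eq. (3). Let $\Delta_n$ be the largest value of $Z(x,y)$ in an isolated block of level $n$. Mark an independent uniform node in every sub-block, and join each node to the top mark through the marks of the blocks containing it. Level $l$ offers $2^{n-l+1}$ possible steps, each with resistance stochastically smaller than $Z_l$. By Eq. (13), the largest of them has exponential Orlicz norm at most $C(n-l+2)\gamma^l$. Summing over $l$ gives $\mathbb E\,e^{c\Delta_n/\gamma^n}\le2$.

Any two nodes of the full network are joined by a route that visits each of the $2^j$ blocks of level $s-j$ at most once. Hence $\Delta_s$ is at most a sum of $2^j$ independent copies of $\Delta_{s-j}$. The exponential Markov inequality gives $\mathbb P(\Delta_s\ge C2^j\gamma^{s-j})\le e^{-2^j}$ for $0\le j\le s$. Choosing $2^j$ of order $x^{1/(1-\delta)}$, and recalling that $\Delta_s\le N$, we find

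$$\mathbb P(\Delta_s\ge xN^\delta)\le C\exp\big(-c\,x^{d_{\rm L}/2}\big)\quad\text{for all }x>0.\tag{19}$$

Resistances and eigenvalues are related, in any connected graph, by the identity [14]

$$\sum_{m\ge2}\frac1{\lambda_m}=\frac1{2V}\sum_{i,j}k_ik_j\,\Omega(i,j),\qquad V=\sum_ik_i.$$

Thus at most $\lambda V\Delta_s$ nonzero eigenvalues lie in $(0,\lambda]$, and there are none unless $\lambda V\Delta_s\ge1$. The volume $V$ is a sum of $O(N)$ independent terms with bounded exponential moments. Consequently $\mathbb P(V>CN)\le e^{-N}$ and $\mathbb E(V\Delta_s)^2\le CT^2$. For $\lambda T\le1$ we have $\lambda T/N\le\lambda^{d_{\rm s}/2}$, so the Cauchy–Schwarz inequality and Eq. (19) give

$$\mathcal N(\lambda)\le C\lambda^{d_{\rm s}/2}\Big[e^{-c(\lambda T)^{-d_{\rm L}/2}}+e^{-cN}\Big].\tag{20}$$

For $1/T<\lambda\le1$, choose $n\le s$ with $(2\gamma)^n$ of order $1/\lambda$, and delete all links of level above $n$. On average there are at most $C2^{s-n}$ of them. The number of eigenvalues up to $\lambda$ is the number of nonpositive directions of the quadratic form $\sum_{\rm links}(u_i-u_j)^2-\lambda\sum_ik_iu_i^2$. Each deletion changes this form by rank at most $2$, and hence the count by at most $2$.

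Each of the $2^{s-n}$ isolated blocks contributes on average at most $1+C\lambda(2\gamma)^n\le C$ eigenvalues. So $\mathcal N(\lambda)\le C2^{-n}\le C\lambda^{d_{\rm s}/2}$. The case $\lambda>1$ being trivial, Eq. (20) holds for all $\lambda>0$. Its last term can be dropped when $\lambda\ge N^{-2}$, since then $(\lambda T)^{-d_{\rm L}/2}\le N$.

The lower bound in Eq. (3) follows from trial functions. We normalize them by $\sum_iu_i^2$, as for the combinatorial Laplacian. Its eigenvalues are no smaller than the normalized ones, so Eq. (3) will hold for both operators. Let $\bar\kappa$ bound the mean number of links joining two halves at any level.

Condition on the numbers of links between all pairs of level-$n$ blocks. Two legs of *different* levels in the same such block then sit at independent uniform nodes. By Eqs. (7) and (16), the mean conductance across the block between groups of $m_1$ and $m_2$ legs, with no level in common, satisfies

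$$\mathbb E\,\mathcal C\le Cm_1m_2\,\gamma^{-n}.\tag{21}$$

Consider first the power-law regime. Fix $j_0$ with $2^{j_0}\ge16\bar\kappa$, and take a block $B$ of level $n+j_0$. Set $u=0$ outside $B$ and at the midpoints of the links leaving it. Set $u=1$ at the midpoints of its internal links of level above $n$. Extend $u$ harmonically into its level-$n$ sub-blocks.

On average at most $\bar\kappa(1+\frac12+\dots)=2\bar\kappa$ links leave $B$. With probability at least $3/4$, they miss at least half of the sub-blocks, and $u=1$ on those. By Eq. (21) and Markov's inequality, the power is at most $C\gamma^{-n}$ with probability at least $3/4$. When both events occur, the Rayleigh quotient is at most $C(2\gamma)^{-n}$.

Functions belonging to different blocks $B$ live on disjoint nodes and dissipate in disjoint legs. The min–max principle therefore gives, on average, at least $2^{s-n-j_0-1}-1$ nonzero eigenvalues up to $C(2\gamma)^{-n}$. This proves $\mathcal N(\lambda)\ge c\lambda^{d_{\rm s}/2}$ for $C/T\le\lambda\le1$.

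Below this range we need the Lifshitz argument left open in Ref. [6]. Take $j\ge2$ and $n=s-j\ge n_0$, where $n_0$ is fixed so that $4^{n_0}M_0^2\ge4\bar\kappa$. Order the $2^j$ blocks of level $n$ from left to right. Require every block of level $n+i$, for $1\le i\le j$, to have at most $2\bar\kappa$ links between its halves. Require also that all of them join the last level-$n$ block of the left half to the first of the right half.

For one block this has probability at least $\frac12\,4^{-2\bar\kappa i}$. By independence, the whole event has probability at least

$$\exp\Big(-C\sum_{i=1}^j i\,2^{j-i}\Big)\ge e^{-C2^j}.\tag{22}$$

On this event the network is a chain of $2^j$ blocks. Set $u=i$ at the midpoints of the links between blocks $i$ and $i+1$, and extend $u$ harmonically. The left and right links of a block have different levels. By Eq. (21), the power is thus at most $C2^j\gamma^{-n}$ with conditional probability at least $1/2$. By the maximum principle, $u$ lies in $[i-1,i]$ on block $i$, so its squared norm after subtracting the mean is at least $cN4^j$. Hence

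$$\mathbb P\Big(\lambda_2\le\frac{C\,2^{-(1-\delta)j}}{T}\Big)\ge\tfrac12\,e^{-C2^j}.\tag{23}$$

For $CN^{-2}\le\lambda\le C/T$, with the first constant large enough, we can choose an admissible $j$ with $2^j$ of order $(\lambda T)^{-d_{\rm L}/2}$ that brings this threshold below $\lambda$. In this range $1/N\ge c\lambda^{d_{\rm s}/2}$, which completes the proof of Eq. (3).

The return probability follows from

$$\mathbb ER(t)-\frac1N=\int_0^\infty t\,e^{-\lambda t}\,\mathcal N(\lambda)\,d\lambda.$$

For the upper bound in Eq. (4) we insert Eq. (20). For every $\lambda$ one has $\lambda t/2+c(\lambda T)^{-d_{\rm L}/2}\ge c'(t/T)^\beta$, and $N\ge(t/T)^\beta$ for $t\le N^3$. The remaining integral of $te^{-\lambda t/2}\lambda^{d_{\rm s}/2}$ equals $Ct^{-d_{\rm s}/2}$.

For the lower bound, the integral is at least $e^{-\lambda t}\mathcal N(\lambda)$ for any $\lambda$. We apply Eq. (3) at $\lambda=C[1+(t/T)^\beta]/t$, which is at least $CN^{-2}$. If this value exceeds $1$, then $t$ is bounded and $R(t)-1/N\ge\frac12e^{-2t}$ suffices. This proves Eq. (4).

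The power law also holds in individual large samples. By the rank bound used above, $R(t)$ differs in mean absolute value by at most $C2^{-n}$ from its average over the isolated level-$n$ blocks. These blocks are independent. As $s\to\infty$, $R(t)$ therefore converges in probability to a deterministic limit, which lies between $ct^{-d_{\rm s}/2}$ and $Ct^{-d_{\rm s}/2}$.

It remains to evaluate $\delta$, for which we return to $H_n$. If $K\equiv1$ the network is a tree. The nodes $X$ and $Y$ share a half with probability $1/2$, and otherwise two copies of $Z_n$ add in series. So $r_{n+1}=\frac32r_n$, which gives $d_{\rm s}=\ln4/\ln3$.

For large $\kappa$ we compare $H_n$ with its mean network, in which a pair of level $l$ has conductance $\kappa4^{1-l}$. The combinatorial Laplacian of the mean network is diagonalized by the functions equal to $\pm1$ on the two halves of a level-$l$ block. The eigenvalue is $2^{1-l}\kappa(3-2^{l-n})$, with multiplicity $2^{n-l}$. Its pseudoinverse $\mathbf G$ therefore satisfies

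$$G_{xx}=\frac{b_n}{2\kappa},\qquad 4^{-n}\sum_{x,y}G_{xy}^2\le\frac1{8\kappa^2},\qquad b_n=\sum_{i=0}^{n-1}\frac1{3-2^{-i}}\in\Big[\frac n3,\frac{n+1}3\Big].\tag{24}$$

At fixed tip potentials, the power is a concave function of the conductances. So $g_n(D)$ is at most its value in the mean network. There, the response matrix of $D$ legs at nodes $x_i$ is $2(1+2\Gamma)^{-1}$, where $\Gamma$ is the matrix $(G_{x_ix_j})$ compressed to zero-sum vectors. Eq. (24) gives

$$\mathbb E\,{\rm tr}\,\Gamma=\frac{(D-1)b_n}{2\kappa},\qquad \mathbb E\,{\rm tr}\,\Gamma^2\le\frac{Db_n^2}{4\kappa^2}+\frac{D(D-1)}{8\kappa^2}.$$

Taking the trace of $(1+2\Gamma)^{-1}\le1-2\Gamma+4\Gamma^2$, we find $g_n(D)\le1-b_n/\kappa+2b_n^2/\kappa^2+D/(2\kappa^2)$. This is linear in $D$, so Eq. (10) applies. Iterating Eq. (9) and taking logarithms,

$$n\ln\gamma\ge\frac{b_n}\kappa-\frac{2b_n^2}{\kappa^2}-\frac{20}\kappa.\tag{25}$$

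For the reverse bound, let $\mathbf L_H$ be the combinatorial Laplacian of $H_n$, and set $\mathbf M=\mathbf G^{1/2}\mathbf L_H\mathbf G^{1/2}$ on zero-sum vectors. Then $r_n=1+2^{1-n}\,\mathbb E\,{\rm tr}(\mathbf G\mathbf M^{-1})$. For constant $K$, $\mathbf M$ is a sum of independent positive rank-one matrices, one per link, each of norm at most $4G_{xx}\le n/\kappa$. Hence $\mathbb E\mathbf M=1$ and $\mathbb E(\mathbf M-1)^2\le n/\kappa$.

We now use the matrix Chernoff inequality [15]. For a sum of independent positive semidefinite $d\times d$ matrices of norm at most $\epsilon$, whose mean is the identity, it bounds the probability of an eigenvalue below $1/2$ by $d\,e^{-1/(8\epsilon)}$. On that event we use $Z\le2^n$. Otherwise $\mathbf M^{-1}\le1-(\mathbf M-1)+2(\mathbf M-1)^2$, and this polynomial is positive for every $\mathbf M$. We obtain

$$n\ln\gamma\le r_n-1\le\frac{b_n}\kappa\Big(1+\frac{2n}\kappa\Big)+4^ne^{-\kappa/(8n)}.\tag{26}$$

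In the Poisson case we build $\mathbf M$ from an unconditioned Poisson number of the links, which can only raise the resistance. This is a limit of sums of independent terms, so Eq. (26) holds with $a$ in place of $\kappa$. The difference $\kappa-a$ is exponentially small. With $n=\lfloor\sqrt\kappa/4\rfloor$, Eqs. (25) and (26) give $\ln\gamma=1/(3\kappa)+O(\kappa^{-3/2})$, which proves Eq. (6).

These results decide between the two pictures recalled at the outset. The spectral dimension exists for every $\alpha$ and lies in $[\ln4/\ln3,\,2)$. Since $\ln4/\ln3\approx1.262$, this explains the range measured in Ref. [7]. The claim of Ref. [6] that $d_{\rm s}$ is undefined does not hold, and the infinite network has no Lifshitz tail at the lower edge of its spectrum.

The relation $\beta=d_{\rm L}/(2+d_{\rm L})$ proposed there does hold, for the ensemble average of finite networks at times beyond $T$. The exponent satisfies $1/2<\beta\le\ln2/\ln(8/3)\approx0.707$, and it does not increase with $\alpha$. The values fitted in Ref. [6] grow with $\alpha$, so they cannot be this asymptotic exponent. We have not reanalyzed those data, and our bounds make no statement about eigenvector localization.

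In conclusion, a single resistance exponent governs both the typical and the rare slow modes of hierarchical-modular networks. Typical blocks give a power law with dimension $d_{\rm s}$. Samples whose upper levels happen to form a chain realize a Lifshitz tail with the conjugate dimension $d_{\rm L}=d_{\rm s}/(d_{\rm s}-1)$. A closed form for $d_{\rm s}$ at intermediate connectivity remains open, although Eqs. (8)–(10) bracket it to arbitrary accuracy in terms of averages over finite networks.

**References**

[1] R. Burioni and D. Cassi, J. Phys. A **38**, R45 (2005).

[2] A. J. Bray and G. J. Rodgers, Phys. Rev. B **38**, 11461 (1988).

[3] O. Khorunzhiy, W. Kirsch, and P. Müller, Ann. Appl. Probab. **16**, 295 (2006).

[4] P. Moretti and M. A. Muñoz, Nat. Commun. **4**, 2521 (2013).

[5] A. Safari, P. Moretti, and M. A. Muñoz, arXiv:1705.08145 (2017).

[6] S. Esfandiary, A. Safari, J. Renner, P. Moretti, and M. A. Muñoz, Phys. Rev. Research **2**, 043291 (2020).

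[7] A. Poggialini, P. Villegas, M. A. Muñoz, and A. Gabrielli, arXiv:2406.19104 (2024).

[8] J. Ding and A. Sly, arXiv:1303.3995 (2013).

[9] J. Bäumler, Commun. Math. Phys. **404**, 1495 (2023).

[10] J. Ding, Z. Fan, and L.-J. Huang, arXiv:2504.21378 (2025).

[11] Z. Fan and L.-J. Huang, arXiv:2505.15037 (2025).

[12] Z. Fan, L.-J. Huang, and T. Kumagai, arXiv:2611.09427 (2026).

[13] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chap. 2.

[14] H. Chen and F. Zhang, Discrete Appl. Math. **155**, 654 (2007).

[15] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012), Theorem 1.1.
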